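\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\hCov}{\widehat{\mathrm{Cov}}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\title{Efficient estimation and exact inference in the \\ distributional single index model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the distributional single index model, the law of a real response given covariates $X$ depends only on $\alpha_0^{\top}X$ and increases stochastically with it. We determine how accurately $\alpha_0$ can be estimated when nothing else is known about this law. For regular designs, we construct a rank-based estimator, computable in polynomial time, that attains the semiparametric information bound for \emph{every} non-constant family of conditional distributions, be it smooth, discrete or discontinuous. If the information is infinite, its error is $o_p(n^{-1/2})$. The bound is the exact local minimax constant, even on total variation neighborhoods that do not shrink with $n$. We also construct confidence sets whose coverage is guaranteed in finite samples throughout the model, for all designs, and which are asymptotically no larger than the efficient Wald sets. \\[0.5em]
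\textbf{Keywords} \ single index model, stochastic order, semiparametric efficiency, permutation test
\end{abstract}

\section{Introduction} \label{sec:intro}
Let $Y \in \R$ be a response and $X \in \R^d$, $d \geq 2$, a vector of covariates. The distributional single index model of \citet{HKZ2023}, with a linear index, postulates that
\begin{equation} \label{eq:model}
  \PP(Y \leq y \mid X = x) = F_0(\alpha_0^{\top}x, y).
\end{equation}
Here $\alpha_0$ lies in the unit sphere $\mathcal{S}_{d-1}$, each $F_0(z,\cdot)$ is a distribution function, and each $F_0(\cdot,y)$ is non-increasing. The model contains the usual generalized linear models, linear transformation models, the binary choice model and current status regression. Its appeal is that the order constraint takes the place of both parametric and smoothness assumptions.

\citet{BHL2023} estimate $(F_0,\alpha_0)$ by minimizing
\begin{equation} \label{eq:lsc}
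  \frac1n \sum_{i=1}^n \int (1\{Y_i \leq t\} - F(\alpha^{\top}X_i,t))^2 \, dQ(t)
\end{equation}
for a weighting measure $Q$. Extending \citet{BDJ2019}, they prove the rate $n^{-1/3}$ for $\alpha_0$ when $F_0$ is continuously differentiable in $z$. They observe faster convergence in simulations and ask which $Q$ is best for $\alpha_0$. They also point out that they have no theory for the version that is invariant under transformations of $Y$, and that the minimizer is hard to compute. Behind these questions lies a more basic one: what is the best possible accuracy for $\alpha_0$ in model \eqref{eq:model}, and can it be reached and certified without leaving the model?

Answers are available in smooth submodels. Rank estimators \citep{Han1987, Sherman1993, CS1998}, monotone score estimators \citep{GH2018, BGH2019} and the method of \citet{HY2005} converge at the rate $n^{-1/2}$ under differentiability conditions, but in general they do not attain the information bound of \eqref{eq:model}. The bound is attained by kernel methods, due to \citet{KS1993} for binary responses and to \citet{DHH2003} and \citet{MZ2013} in general; see \citet{Xu2026} for recent work on efficiency in single index models. The kernel methods require several derivatives of the conditional density, and their confidence sets are justified asymptotically. There are reasons to expect that such restrictions are needed. Information bounds can be unattainable in models without smoothness \citep{RB1990}. Moreover, if the order constraint is dropped from \eqref{eq:model}, then by Theorem 2 of \citet{SP2020} a confidence set of level $1-\gamma$ for all designs contains any given direction with probability at least $1-\gamma$, under every absolutely continuous law.

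In this article we show that the order constraint alone removes both obstacles. We assume nothing about $F_0$ except that $Y$ depends on $X$. For a H\"older continuous design density on a convex set, we obtain the following.
\begin{itemize}
\item[(a)] One estimator $\hat\alpha_n$ satisfies $\sqrt n(\hat\alpha_n - \alpha_0) \to \mathcal{N}(0,\Sigma)$ for every $F_0$, where $\Sigma$ is the inverse of a possibly infinite information. It uses only the ranks of the responses and needs no global optimization.
\item[(b)] For every $F_0$, the law $\mathcal{N}(0,\Sigma)$ gives the exact local asymptotic minimax risk, and $\hat\alpha_n$ attains it uniformly over total variation neighborhoods.
\item[(c)] There are confidence intervals for linear functions of $\alpha_0$, and confidence regions for $\alpha_0$, that are asymptotically no larger than the Wald sets based on $\Sigma$. Their coverage is guaranteed in finite samples, with no condition on $F_0$ or on the design.
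\end{itemize}
The underlying observation is that $F_0(\cdot,y)$ is a mixture of step functions with total weight at most one. Statements that are linear in $F_0$ therefore only need to be checked for a single step, where they concern the design alone.

Several ingredients come from earlier work. Results (a) and (b) are in the spirit of the theorems of \citet{Stone1975}, \citet{Beran1978} and \citet{Bickel1982} for location and linear regression. We use the variational form of Fisher information of \citet{Huber1964}, and growing families of moment conditions as in \citet{Newey1988}. The closest work to (c) is by \citet{HSBS2025}, who discovered that stochastic monotonicity permits finite sample tests of conditional independence; they do not treat an unknown index or the bound $\Sigma$. Our test instead permutes within bins \citep{KNBW2022}, with a correction for corrupted observations as in \citet{SK2025}. Nuisance directions are removed as in \citet{BB1994} and \citet{CZ2011}. The analysis of our starting value follows the perceptron argument used by \citet{KalaiSastry2009}.

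Section \ref{sec:estimation} defines the procedures, and Section \ref{sec:results} states the main results. Section \ref{sec:weights} returns to the choice of $Q$, and Section \ref{sec:discussion} discusses limitations. Proofs are in Appendix \ref{sec:proofs}. We write $\|\cdot\|$ for the Euclidean or operator norm, $e_1,\dots,e_d$ for the standard basis, $M^+$ for the Moore--Penrose inverse, $\otimes$ for the Kronecker product, and $[x] = x/\|x\|$, with $[0] = e_1$. The expressions $a_n \lesssim a_n'$ and $a_n = \tO(a_n')$ mean that $\|a_n\| \leq (\log n)^C a_n'$ for a constant $C$ and all large $n$.

\section{Estimation} \label{sec:estimation}
Let $(X_i,Y_i)$, $i = 1,\dots,n$, be independent observations from \eqref{eq:model}, with $n \geq 30$. Put $b = \lceil \log n \rceil$ and $w = n^{-2/3}$. The first $b$ responses serve as thresholds $t_j = Y_j$, and we define
\[
  u(y) = (1\{y \leq t_j\})_{j=1}^b, \qquad H(y) = \frac1b \sum_{j=1}^b 1\{y > t_j\}.
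\]
The other observations are split into two groups $S_0, S_1$ of size $\lceil n/\log n\rceil$ and a group $S_2$ of size $N$. Note that $N/n \to 1$.

\subsection{The estimator}
\emph{Starting value.} Let $\mathrm{ave}_S$ denote the average over pairs $i \neq l$ in $S$, and set
\begin{align*}
  K_S(\alpha) &= \mathrm{ave}_S \, (H(Y_i) - H(Y_l)) \, \mathrm{sign}(\alpha^{\top}(X_i - X_l)), \\
  g(\alpha) &= \mathrm{ave}_{S_0} \, (H(Y_i) - H(Y_l))(X_i - X_l) \, 1\{|\alpha^{\top}(X_i - X_l)| \leq n^{-1/4}\}.
\end{align*}
Iterate $\alpha \mapsto [\alpha + g(\alpha)]$ for $\lceil\sqrt n\rceil$ steps, once from $e_1$ and once from $-e_1$. Let $\tilde\alpha$ be a visited point with the largest value of $K_{S_0}$. Let $z_0 < \dots < z_b$ be the equidistant grid that spans the values $\tilde\alpha^{\top}X_i$, $i \in S_0$. Let $\phi = (\phi_2,\dots,\phi_{b-2})^{\top}$, where $\phi_k$ is the hat function with $\phi_k(z_k) = 1$ and support $[z_{k-1},z_{k+1}]$. If the values all coincide, set $\phi = 0$.

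\emph{Moment conditions.} For $\alpha \in \R^d$, divide a group $S$ into bins $B$ on which $w\lfloor \alpha^{\top}X_i/w\rfloor$ takes a common value $\zeta_B$. With $\bar X_B$ and $\hCov_B$ the mean and covariance of the empirical distribution of a bin, put
\begin{align*}
  G_S(\alpha) &= \frac{1}{|S|}\sum_B \sum_{i \in B} \phi(\zeta_B) \otimes u(Y_i) \otimes (X_i - \bar X_B), \\
  V_S(\alpha) &= \frac{1}{|S|}\sum_B |B| \, \phi(\zeta_B)\phi(\zeta_B)^{\top} \otimes \hCov_B(u(Y)) \otimes \hCov_B(X).
\end{align*}
Thus $G_S(\alpha)$ measures the dependence between $Y$ and $X$ that is left after conditioning on $\alpha^{\top}X$.

\emph{Newton steps.} Form the matrix with columns $n^{1/9}\{G_{S_1}(\tilde\alpha + n^{-1/9}e_l) - G_{S_1}(\tilde\alpha)\}$, $l = 1,\dots,d$, multiply it from the right by $\Id - \tilde\alpha\tilde\alpha^{\top}$, and call the result $\hat D$. Define
\[
  \hat M = (V_{S_1}(\tilde\alpha) + b^{-2}\Id)^{-1}, \qquad \hat A = (\hat D^{\top}\hat M\hat D)^+\hat D^{\top}\hat M, \qquad T(\alpha) = \hat A\, G_{S_2}(\alpha).
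\]
The estimator $\hat\alpha_n$ is the result of $b$ iterations of $\alpha \mapsto [\alpha - T(\alpha)]$, started at $\tilde\alpha$.

The number of arithmetic operations is polynomial in $n$ and $d$. The responses enter only through comparisons with each other, so $\hat\alpha_n$ is invariant under strictly increasing transformations of $Y$.

\subsection{The confidence sets}
Fix $\gamma \in (0,1)$ and a seminorm $|\cdot|_*$ on $\R^d$, and let $\varepsilon = \gamma/b$. The choice $|x|_* = |c^{\top}x|$ gives an interval for $c^{\top}\alpha_0$, and the maximum norm gives simultaneous intervals for all coefficients.

Let $q_*(\alpha,\beta)$ be the $(1-\beta)$-quantile of $|T(\alpha)|_*$ when the responses in $S_2$ are permuted uniformly at random within the bins defined by $\alpha$. For the same bins, put
\[
  \Delta_*(\alpha) = \frac{b \max_B |B|}{\varepsilon N} \, \max_{B,\, i \in B,\, y,\, y'} \big| \hat A\{\phi(\zeta_B) \otimes (u(y) - u(y')) \otimes (X_i - \bar X_B)\}\big|_* .
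\]
Write $q$ and $\Delta$ for these quantities when the seminorm is $\|\cdot\|$. Let $\mathcal{A}_n$ consist of all $\alpha \in \mathcal{S}_{d-1}$ that satisfy
\begin{align}
  K_{S_2}(\alpha) &\geq K_{S_2}(\tilde\alpha) - \sqrt{8/(\varepsilon N)}, \label{eq:test1}\\
  \|T(\alpha)\| &\leq q(\alpha,\varepsilon) + 2\Delta(\alpha), \label{eq:test2}\\
  |T(\alpha)|_* &\leq q_*(\alpha,\gamma - 3\varepsilon) + 2\Delta_*(\alpha). \label{eq:test3}
\end{align}
The first two conditions localize $\alpha$, and the third determines the size of the set. Define the radius $\hat r_n = \sup_{\alpha \in \mathcal{A}_n}|\alpha - \hat\alpha_n|_*$, with $\hat r_n = 0$ if $\mathcal{A}_n$ is empty.

\section{Efficiency and coverage} \label{sec:results}

\subsection{Assumptions}
\begin{assumption} \label{as:design}
The support $\cX$ of $X$ is compact and convex. On $\cX$, the vector $X$ has a positive Lebesgue density that is H\"older continuous with some exponent $\kappa \in (0,1]$.
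\end{assumption}

\begin{assumption} \label{as:dependence}
$Y$ is not independent of $X$.
\end{assumption}

Assumption \ref{as:design} strengthens the continuity of the design density in \citet{BHL2023} to H\"older continuity. None of their conditions on $F_0$ is retained. Without Assumption \ref{as:dependence}, $\alpha_0$ is not identifiable.

Let $Z = \alpha_0^{\top}X$, let $p_Z$ be its density and $\cC$ the interior of its range. Put
\[
  m(z) = \E[X \mid Z = z], \qquad W(z) = p_Z(z)\,\Cov(X \mid Z = z), \qquad \cT = \{v \in \R^d : v^{\top}\alpha_0 = 0\}.
\]
On $\cC$, the matrix $W(z)$ is continuous and has range $\cT$. We say that $F_0$ \emph{has a score} if there is a function $\dot\ell$ such that $\iota(z) = \int \dot\ell(z,y)^2F_0(z,dy)$ is locally integrable on $\cC$, $\int \dot\ell(z,y)F_0(z,dy) = 0$, and
\begin{equation} \label{eq:score}
  F_0(z',y) - F_0(z,y) = \int_z^{z'}\int_{(-\infty,y]} \dot\ell(t,y')\,F_0(t,dy')\,dt, \qquad z,z' \in \cC,\ y \in \R.
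\end{equation}
A score is unique up to null sets. For a smooth conditional density $f(y \mid z)$ it equals $\partial_z\log f(y \mid z)$. There is no score if, for instance, $F_0$ jumps in $z$, or if $Y - Z$ is uniformly distributed and independent of $X$. For $v \in \cT\setminus\{0\}$, define the information
\[
  I(v) = \int_{\cC} \iota(z)\, v^{\top}W(z)v \, dz \ \text{ if $F_0$ has a score}, \qquad I(v) = \infty \ \text{ otherwise},
\]
and let $I(0) = 0$. By Assumption \ref{as:dependence}, $I$ is a positive definite quadratic form on the subspace $\cT_0 = \{v \in \cT : I(v) < \infty\}$. Let $\Sigma$ be its inverse on $\cT_0$, extended by zero on the orthogonal complement. Equivalently,
\begin{equation} \label{eq:Sigma}
  c^{\top}\Sigma c = \sup_{v \in \cT}\,\{2c^{\top}v - I(v)\}, \qquad c \in \R^d.
\end{equation}
If $\iota$ is integrable, then $\Sigma = \E[\iota(Z)\Cov(X \mid Z)]^+$ is the bound known from smooth models \citep{DHH2003, MZ2013}. If there is no score, then $\Sigma = 0$. We set $\chi(X,Y) = \Sigma\,\dot\ell(Z,Y)(X - m(Z))$, with $\chi = 0$ if there is no score. This vector has mean zero and covariance $\Sigma$.

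\subsection{Limit distribution and optimality}
\begin{theorem} \label{thm:limit}
Under Assumptions \ref{as:design} and \ref{as:dependence},
\[
  \sqrt n(\hat\alpha_n - \alpha_0) = \frac{1}{\sqrt n}\sum_{i=1}^n \chi(X_i,Y_i) + o_p(1) \ \longrightarrow\ \mathcal{N}(0,\Sigma) \quad \text{in distribution}.
\]
\end{theorem}

The next theorem shows that $\Sigma$ cannot be improved at any $F_0$, and that the performance of $\hat\alpha_n$ is stable. Keep the law of $X$ fixed. Let $\mathcal{U}_{\delta}$ be the set of all parameters $(\alpha,F)$ of model \eqref{eq:model} for which $\|\alpha - \alpha_0\| \leq \delta$ and the law of $(X,Y)$ is within total variation distance $\delta$ of the true one. For an estimator $\check\alpha_n$ and a loss $L$, put
\[
  R_{n,\delta}(\check\alpha_n) = \sup_{(\alpha,F) \in \mathcal{U}_{\delta}} \E_{\alpha,F}\, L(\sqrt n(\check\alpha_n - \alpha)).
\]

\begin{theorem} \label{thm:minimax}
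Let Assumptions \ref{as:design} and \ref{as:dependence} hold. Let $L \geq 0$ be bounded, continuous and symmetric, with convex sublevel sets. Then
\[
  \lim_{\delta \downarrow 0}\liminf_{n \to \infty}\,\inf_{\check\alpha_n} R_{n,\delta}(\check\alpha_n) = \lim_{\delta \downarrow 0}\limsup_{n \to \infty} R_{n,\delta}(\hat\alpha_n) = \int L \, d\mathcal{N}(0,\Sigma).
\]
\end{theorem}

The sample size tends to infinity before the neighborhood shrinks. The supremum thus includes families $F$ that are arbitrarily rough, and that can easily be told apart from $F_0$.

The upper bounds rest on an expansion that is uniform over the whole model. Let $\mu_y$ be the Lebesgue--Stieltjes measure of $-F_0(\cdot,y)$ on $\cC$; its mass is at most one. With $\mu = (\mu_{t_j})_{j=1}^b$, define
\[
  \xi = \phi(Z) \otimes (u(Y) - \E[u(Y) \mid Z]) \otimes (X - m(Z)), \qquad V = \E[\xi\xi^{\top}], \qquad D = \int \phi(z) \otimes \mu(dz) \otimes W(z),
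\]
where the thresholds and the grid are held fixed. Let $\bar\xi_S$ be the average of $\xi$ over $S$.

\begin{proposition} \label{prop:expansion}
Let Assumption \ref{as:design} hold. Condition on the thresholds and on $S_0$, and suppose that $z_0$ and $z_b$ are within $b^{-2}$ of the endpoints of $\cC$. For $S \in \{S_1,S_2\}$, with probability tending to one, all $h \in \R^d$ with $\|h\| \leq n^{-1/10}$ satisfy
\[
  \|G_S(\alpha_0 + h) - \bar\xi_S - Dh\| \lesssim n^{-\kappa/10}(\|h\| + n^{-1/2}), \qquad \|V_S(\alpha_0 + h) - V\| \lesssim n^{-\kappa/10}.
\]
The constants and the probability bound depend only on the law of $X$.
\end{proposition}

\subsection{Coverage and size of the confidence sets}
\begin{theorem} \label{thm:confidence}
\begin{itemize}
\item[(i)] For every $n \geq 30$, every law of $X$, and every $(\alpha_0,F_0)$ in model \eqref{eq:model},
\[
  \PP(|\hat\alpha_n - \alpha_0|_* \leq \hat r_n) \geq \PP(\alpha_0 \in \mathcal{A}_n) \geq 1 - \gamma.
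\]
\item[(ii)] Under Assumptions \ref{as:design} and \ref{as:dependence}, $\sqrt n\,\hat r_n \leq r_{\gamma} + o_p(1)$, where $r_{\gamma}$ is the $(1-\gamma)$-quantile of $|U|_*$ for $U \sim \mathcal{N}(0,\Sigma)$.
\end{itemize}
\end{theorem}

For example, the interval $c^{\top}\hat\alpha_n \pm \hat r_n$ at level $0.95$ is valid in finite samples, and its half-length is at most $1.96\,(c^{\top}\Sigma c/n)^{1/2} + o_p(n^{-1/2})$. To first order, the guarantee costs nothing.

\begin{remark}
Part (i) covers discrete and unbounded covariates, and weak or absent identification. For binary $Y$ with success probability $\psi(Z)$, the three theorems apply to every non-constant increasing $\psi$. They therefore give efficient estimation and exact inference in the binary choice model and in current status regression, with an arbitrary error distribution.
\end{remark}

\section{The choice of the weighting measure} \label{sec:weights}
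Suppose that $F_0$ has a score and that $\iota$ is integrable. Let $s(Z,Y)$ be square integrable with $\E[s \mid Z] = 0$. The estimating function $s(Z,Y)(X - m(Z))$ has the sandwich covariance
\[
  \Sigma_s = D_s^+\,\E[s^2\,\Cov(X \mid Z)]\,D_s^+, \qquad D_s = \E[s\,\dot\ell\;\Cov(X \mid Z)],
\]
where we require $D_s$ to have rank $d-1$. The first order condition of the criterion \eqref{eq:lsc} corresponds to
\[
  s_Q(z,y) = \int (1\{y \leq t\} - F_0(z,t))\,\partial_zF_0(z,t)\,dQ(t).
\]
We consider measures $Q$ for which $s_Q$ is well defined and meets these requirements. We do not claim that the minimizer of \eqref{eq:lsc} has covariance $\Sigma_{s_Q}$; this matrix is a benchmark for the weighting.

\begin{proposition} \label{prop:weights}
Let Assumptions \ref{as:design} and \ref{as:dependence} hold.
\begin{itemize}
\item[(i)] $\Sigma_s \succeq \Sigma$, with equality if and only if $s$ is almost surely a constant multiple of $\dot\ell$. In particular, $\Sigma_{s_Q} = \Sigma$ is possible only if $\dot\ell(z,y)$ has a version that is monotone in $y$.
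\item[(ii)] Let $Y - Z$ be independent of $X$, with a positive, twice continuously differentiable density $f$. Then $\Sigma_{s_Q} = \Sigma$ if and only if $f$ is logistic and $Q$ is a multiple of Lebesgue measure.
\end{itemize}
\end{proposition}

Hence no $Q$ reaches the bound even for Gaussian errors. In general the weights must have both signs and must vary with the index, and the matrix $\hat A$ estimates such weights.

\section{Discussion} \label{sec:discussion}
At the scale $n^{-1/2}$, Theorems \ref{thm:limit}--\ref{thm:confidence} describe the estimation of the index for every $F_0$. Some questions are left open. When $\Sigma = 0$, we show that the error is $o_p(n^{-1/2})$ but do not find its exact order. The efficiency results are for fixed $d$ and a regular design; only the coverage guarantee is free of design conditions. The sequences $b$ and $w$ and the sample split do not depend on unknown quantities, but they were chosen to keep the proofs short, and we have not studied their behavior at moderate sample sizes. Computing $\hat r_n$, unlike $\hat\alpha_n$, requires a search over directions. Finally, we make no statement about the rate of the minimizer of \eqref{eq:lsc} itself.

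\appendix

\section{Proofs} \label{sec:proofs}
Let $R = \max_{x \in \cX}\|x\|$ and $\eta_n = n^{-\kappa/10}$, and let $\varrho(t)$ be the distance from $t \in \cC$ to the nearer endpoint of $\cC$. Write $x = z\alpha_0 + x'$ with $x' \in \cT$. Let $p(z,x')$ be the density of $X$, extended by zero, and let $\cX_z = \{x' : z\alpha_0 + x' \in \cX\}$. The constants $c, C > 0$ may change from line to line. ``With high probability'' means with probability tending to one. Under Assumption \ref{as:design}, the densities of $\alpha^{\top}X$ are bounded uniformly in $1/2 \leq \|\alpha\| \leq 2$.

\subsection{Proof of Proposition \ref{prop:expansion}}
We begin with the geometry of the design.

\begin{lemma} \label{lem:geometry}
Let $t \in \cC$ and $\varrho = \varrho(t)$. The following hold with constants that depend only on the law of $X$.
\begin{itemize}
\item[(i)] $\cX$ contains a ball of radius $c\varrho$ whose center $x_t$ satisfies $\alpha_0^{\top}x_t = t$. In particular, $p_Z(t) \geq c\varrho^{d-1}$.
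\item[(ii)] Let $f$ be a monomial of degree at most two, $\alpha = \alpha_0 + h$, $w > 0$ and $\|h\| + w \leq c\varrho$. Put $\Phi(t) = p_Z(t)\E[f(X) \mid Z = t]$. Then $|\Phi(t \pm w) - \Phi(t)| \leq Cw^{\kappa}/\varrho$, and
\begin{align}
  \big|w^{-1}\E[f(X)1\{t \leq \alpha^{\top}X < t + w\}] - \Phi(t)\big| &\leq C(\|h\| + w)^{\kappa}/\varrho, \label{eq:slab}\\
  \big\|\E[(X - m(t))(1\{\alpha^{\top}X \geq t\} - 1\{Z \geq t\})] - W(t)h\big\| &\leq C\|h\|^{1+\kappa}/\varrho. \label{eq:wedge}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_-$ and $x_+$ minimize and maximize $\alpha_0^{\top}x$ over $\cX$. For (i), shrink a fixed ball in $\cX$ towards $x_-$ or $x_+$ until its center has index value $t$.

For (ii), let $\delta \leq \varrho/2$. Moving points along segments towards $x_{\pm}$ shows that the sections $\cX_z$, $|z - t| \leq \delta$, are within Hausdorff distance $C\delta/\varrho$ of each other. By convexity, their intersection is $\cX_{t-\delta} \cap \cX_{t+\delta}$. Steiner's formula then bounds the volume of their union minus their intersection by $C\delta/\varrho$. On the intersection the density is H\"older continuous, so
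\[
  \int \sup_{|z - t| \leq \delta}|p(z,x') - p(t,x')| \, dx' \leq C\delta^{\kappa}/\varrho.
\]
This gives the first claim. For fixed $x'$, the slab in \eqref{eq:slab} is an interval in $z$ of length $w/(1 + h^{\top}\alpha_0)$. The difference of indicators in \eqref{eq:wedge} is a signed interval in $z$ of length $h^{\top}(t\alpha_0 + x')/(1 + h^{\top}\alpha_0)$. These intervals lie within $C(\|h\| + w)$ and $C\|h\|$ of $t$, respectively. Replace $z$ by $t$ in the integrands and apply the last display.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
We use the relative deviation inequality of Vapnik and Chervonenkis \citep[Theorem 5.1]{BBL2005}. It implies that, with probability at least $1 - 1/n$, all sets $E$ in a VC class satisfy
\begin{equation} \label{eq:vc}
  |\PP_S(E) - \PP(E)| \leq C\big\{\sqrt{\PP(E)\log n/|S|} + \log n/|S|\big\},
\end{equation}
where $\PP_S$ is the empirical measure of $S$. We apply this to sets formed from two halfspaces, a level set of a monomial of degree at most two, and a set $\{y \leq t\}$. By integrating over levels, it also controls the averages of such monomials over slabs and wedges.

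Let $\alpha = \alpha_0 + h$ and $\delta = R\|h\| + w$. Write $\zeta_i = \zeta_B$ for $i \in B$, so that $|\zeta_i - Z_i| \leq \delta$. For large $n$, the support of $\phi$ enlarged by $3\delta$ lies in $\{\varrho \geq b^{-2}\}$, and $\phi$ has Lipschitz constant $\tO(1)$. All bounds below hold with high probability, simultaneously in $h$.

\emph{Bins.} Every bin has $|B| \lesssim nw$. Since $(nw)^{-1/2} \leq \eta_n$, Lemma \ref{lem:geometry} and \eqref{eq:vc} show that each multiple $\zeta$ of $w$ with $\varrho(\zeta) \geq b^{-2}$ belongs to a bin with
\begin{equation} \label{eq:bins}
  \frac{|B|}{w|S|} = p_Z(\zeta) + \tO(\eta_n), \quad \bar X_B = m(\zeta) + \tO(\eta_n), \quad \hCov_B(X) = \Cov(X \mid Z = \zeta) + \tO(\eta_n).
\end{equation}
Put $a_i(\alpha) = \phi(\zeta_i) \otimes (X_i - \bar X_B)$ for $i \in B$. It follows that
\begin{equation} \label{eq:coefficients}
  \|a_i(\alpha) - \phi(t) \otimes (X_i - m(t))\| \lesssim \eta_n \quad \text{whenever } |t - Z_i| \leq \delta.
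\end{equation}
These statements involve only the covariates. The block of $G_S(\alpha)$ for the threshold $t_j$ is $|S|^{-1}\sum_i a_i(\alpha)1\{Y_i \leq t_j\}$. We split it into its conditional mean given the covariates and a noise term.

\emph{Noise.} The noise term minus the corresponding block of $\bar\xi_S$ is
\[
  \frac{1}{|S|}\sum_i \{a_i(\alpha) - \phi(Z_i) \otimes (X_i - m(Z_i))\}\{1\{Y_i \leq t_j\} - F_0(Z_i,t_j)\}.
\]
The array $(a_i(\alpha))_i$ is constant on the faces of an arrangement of $O(n/w)$ hyperplanes in $\R^d$, so it takes polynomially many values. Hoeffding's inequality, \eqref{eq:coefficients} and a union bound show that the display is $\tO(\eta_nn^{-1/2})$.

\emph{Mean.} Almost surely, $F_0(Z_i,t_j)$ equals a constant minus $\int 1\{Z_i \geq t\}\mu_{t_j}(dt)$. The $a_i(\alpha)$ sum to zero in each bin, so the conditional mean is
\[
  \int \frac{1}{|S|}\sum_i a_i(\alpha)\big(1\{\zeta_i \geq t\} - 1\{Z_i \geq t\}\big)\,\mu_{t_j}(dt).
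\]
We approximate the integrand uniformly in $t$, in four steps.
\begin{enumerate}
\item Only indices with $|Z_i - t| \leq \delta$ contribute, and their proportion is $\tO(\delta)$. By \eqref{eq:coefficients}, replacing $a_i(\alpha)$ by $\phi(t) \otimes (X_i - m(t))$ costs $\tO(\eta_n\delta)$.
\item Replacing $\zeta_i$ by $\alpha^{\top}X_i$ in the indicator costs $\tO(w)$.
\item By \eqref{eq:vc}, replacing the average by an expectation costs $\tO((\|h\|/n)^{1/2} + 1/n)$.
\item By \eqref{eq:wedge}, this expectation is $\phi(t) \otimes W(t)h + \tO(\eta_n\|h\|)$.
\end{enumerate}
We have $w = n^{-1/6}n^{-1/2}$ and $(\|h\|/n)^{1/2} \leq n^{-1/4}(\|h\| + n^{-1/2})$. The total error is therefore $\tO(\eta_n(\|h\| + n^{-1/2}))$. As $\mu_{t_j}$ has mass at most one, the first claim follows.

\emph{Covariance.} The matrix $\hCov_B(u(Y))$ is a function of the bin average $\bar u_B$ of $u(Y)$, with entries $\min(\bar u_{B,j},\bar u_{B,l}) - \bar u_{B,j}\bar u_{B,l}$. The matrix $\Cov(u(Y) \mid Z = z)$ is the same function of $(F_0(z,t_j))_j$. For a bin with $\phi(\zeta_B) \neq 0$ and $z \in [\zeta_B,\zeta_B + w)$, monotonicity and \eqref{eq:vc} give
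\[
  |\bar u_{B,j} - F_0(z,t_j)| \leq F_0(z - 2\delta,t_j) - F_0(z + 2\delta,t_j) + \tO(\eta_n).
\]
The integral of the right side over these $z$ and all such bins is at most $4\delta + \tO(\eta_n)$. Together with \eqref{eq:bins}, this shows that $V_S(\alpha)$ is within $\tO(\eta_n)$ of $\int \phi\phi^{\top} \otimes \Cov(u(Y) \mid Z = z) \otimes W(z)\,dz = V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
Three lemmas treat the starting value, the information in the moment conditions, and the Newton steps. They are stated with the uniformity needed for Theorem \ref{thm:minimax}.

\begin{lemma} \label{lem:start}
Fix the thresholds. Suppose that $\mu_{t_j}(\{\varrho \geq s_0\}) \geq s_0$ for some $j \leq b$ and a constant $s_0 > 0$. Then, with high probability, $\|\tilde\alpha - \alpha_0\| \leq n^{-1/9}$, the points $z_0$ and $z_b$ are within $b^{-2}$ of the endpoints of $\cC$, and every $\alpha \in \mathcal{S}_{d-1}$ that satisfies \eqref{eq:test1} is within $n^{-1/10}$ of $\alpha_0$. The probability bound depends only on $s_0$ and the law of $X$.
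\end{lemma}

\begin{proof}
Let $\omega = n^{-1/4}$, $K(\alpha) = \E K_S(\alpha)$ and $\bar\mu = b^{-1}\sum_j\mu_{t_j}$. The measure $\bar\mu$ belongs to the increasing function $z \mapsto \E[H(Y) \mid Z = z]$. A $U$-statistic is an average of sample means over disjoint pairs. The Vapnik--Chervonenkis bound therefore shows that $K_{S_0}$, $K_{S_2}$, $g$ and the proportion of pairs in the definition of $g$ are all within $\tO(\omega^2)$ of their expectations, uniformly in $\alpha$ and with high probability. In particular, $\|g(\alpha)\| \lesssim \omega$ and $|\alpha^{\top}g(\alpha)| \lesssim \omega^2$ for all unit vectors $\alpha$.

Let $X'$ be an independent copy of $X$, and $Z' = \alpha_0^{\top}X'$. Then
\begin{align*}
  K(\alpha_0) - K(\alpha) &= 4\int \PP(Z > t > Z',\ \alpha^{\top}X < \alpha^{\top}X')\,\bar\mu(dt), \\
  \alpha_0^{\top}\E g(\alpha) &= 2\int \E\big[(Z - Z')1\{Z > t > Z',\ |\alpha^{\top}(X - X')| \leq \omega\}\big]\,\bar\mu(dt).
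\end{align*}
Let $\theta$ be the angle between $\alpha$ and $\alpha_0$. For $\varrho(t) \geq s_0$, take the ball of radius $r = cs_0$ around $x_t$ from Lemma \ref{lem:geometry}. The event in the first integral occurs if $X$ and $X'$ fall into two opposite wedges of this ball, each of angle $\theta$. It can only occur if both $Z$ and $Z'$ are within $2R\theta$ of $t$. Hence
\begin{equation} \label{eq:curvature}
  c\,\theta^2/b \leq K(\alpha_0) - K(\alpha) \leq C\theta^2.
\end{equation}
For the second integral, suppose that $\sin\theta \geq 16\omega/r$, and write $\alpha_0 = \alpha\cos\theta + e\sin\theta$ with a unit vector $e \perp \alpha$. Consider the event that $X$ and $X'$ lie in the ball and
\[
  |\alpha^{\top}(X - x_t)| \leq \frac{r\sin\theta}{16}, \quad |\alpha^{\top}(X - X')| \leq \omega, \quad e^{\top}(X - x_t) \geq \frac r4, \quad e^{\top}(X' - x_t) \leq -\frac r4.
\]
It has probability at least $c\,\omega\sin\theta$, and on it both $Z - t$ and $t - Z'$ are at least $r\sin\theta/8$. Thus $\alpha_0^{\top}\E g(\alpha) \geq c\,\omega\sin^2\theta/b$.

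Since $\|\alpha + g(\alpha)\| = 1 + \tO(\omega^2)$, an iteration increases $\cos\theta$ by at least $2\omega^2 = 2n^{-1/2}$ as long as $\sin^2\theta \geq \omega(\log n)^{C}$, for a large enough $C$. This cannot continue for $\lceil\sqrt n\rceil$ steps. One of the two runs starts with $\cos\theta \geq 0$, so it visits a point with $\theta^2 \lesssim \omega$. By \eqref{eq:curvature}, the angle of $\tilde\alpha$, and then that of every $\alpha$ satisfying \eqref{eq:test1}, also obeys $\theta^2 \lesssim \omega$. This proves the first and the third claim. The second follows from the first, because $Z$ is within $\delta$ of a given endpoint with probability at least $c\delta^d$.
\end{proof}

Call $t_1,t_2,\dots$ \emph{dense} if for each $y$ the variable $1\{Y \leq y\}$ either vanishes almost surely or is an $L_1$-limit of variables $1\{Y \leq t_j\}$. By the Glivenko--Cantelli theorem, independent draws from the law of $Y$ are almost surely dense. In the next two lemmas we work in the following setting.

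\medskip\noindent
\textbf{Setting (S).} The $n$th sample has the fixed design and parameters $(\alpha_n,F_n) \in \mathcal{U}_{\delta_n}$, where $\delta_n \to 0$. The thresholds, the grid and $\tilde\alpha$ are deterministic. For each $j$, the $j$th threshold is eventually equal to the $j$th element $t_j$ of a dense sequence. We have $\|\tilde\alpha - \alpha_n\| \leq n^{-1/9}$, and $z_0, z_b$ are within $b^{-2}$ of the endpoints of the range of $\alpha_n^{\top}X$. The quantities $\xi$, $D$ and $V$ are computed under $(\alpha_n,F_n)$, and
\[
  M = (V + b^{-2}\Id)^{-1}, \qquad I_n = D^{\top}MD, \qquad A = I_n^+D^{\top}M.
\]

\medskip
In this setting, $F_n(\cdot,t_j) \to F_0(\cdot,t_j)$ in $L_1$ on compact subsets of $\cC$. By monotonicity, the associated measures converge vaguely to $\mu_{t_j}$. Letting $w \to 0$ in \eqref{eq:slab} shows that the matrices $W$ for the direction $\alpha_n$ converge locally uniformly to those for $\alpha_0$.

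It suffices to prove limit statements in Setting (S). Indeed, the thresholds of the $n$th sample can be coupled with independent draws $t_1,t_2,\dots$ from the limiting law of $Y$ so that, for each $j$, they agree with probability tending to one. Every subsequence has a further subsequence along which this agreement is eventual, almost surely. By Assumption \ref{as:dependence} and denseness, some $\mu_{t_j}$ is nonzero. Given the thresholds, Lemma \ref{lem:start} therefore applies for large $n$, with some $s_0 > 0$. We may then condition on $S_0$ and conclude by bounded convergence.

\begin{lemma} \label{lem:information}
In Setting (S), the eigenvalues of $I_n$ on $\alpha_n^{\perp}$ are bounded away from zero for large $n$, and $AVA^{\top} \preceq I_n^+ \preceq \Sigma + o(1)\Id$.
\end{lemma}

\begin{proof}
Fix $v \in \cT\setminus\{0\}$ and put $w_v = v^{\top}Wv$, which is positive and continuous on $\cC$. Consider functions $f(z,y) = \sum_{j \leq J}\varphi_j(z)1\{y \leq t_j\}$, where $J$ is finite and the $\varphi_j$ are continuous with compact support in $\cC$. Under the limiting law, define
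\[
  \mathcal{D}(f) = \sum_j\int \varphi_jw_v\,d\mu_{t_j}, \qquad \mathcal{V}(f) = \int \mathrm{Var}(f(z,Y) \mid Z = z)\,w_v(z)\,dz, \qquad I^*(v) = \sup_f\,\{2\mathcal{D}(f) - \mathcal{V}(f)\}.
\]

We first show that $I(v) \leq I^*(v)$. Assume $I^*(v) < \infty$, so that $\mathcal{D}(f)^2 \leq I^*(v)\mathcal{V}(f)$ for all $f$. Thus $\mathcal{D}$ is a bounded linear functional of $f - \E[f \mid Z]$ in $L_2(\nu)$, where $\nu(dz,dy) = w_v(z)F_0(z,dy)\,dz$. The Riesz theorem yields a function $\dot\ell$ with
\[
  \E[\dot\ell \mid Z] = 0, \qquad \int \dot\ell^2\,d\nu \leq I^*(v), \qquad \mathcal{D}(f) = -\int f\dot\ell\,d\nu.
\]
As the $\varphi_j$ are arbitrary, $F_0(\cdot,y)$ has the distributional derivative $\E[\dot\ell\,1\{Y \leq y\} \mid Z = z]$ for every $y = t_j$. Denseness and the Cauchy--Schwarz inequality extend this to all $y$. A monotone function that equals a continuous function almost everywhere on an open interval equals it everywhere, so \eqref{eq:score} holds. Hence $\dot\ell$ is a score, and $I(v) = \int \dot\ell^2d\nu \leq I^*(v)$.

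Now let $v_n \to v$. Given $f$, let $a_n$ be the vector with blocks $\varphi_j(z_k)v$ for $j \leq J$, and zero blocks for $j > J$. Then $\|a_n\|^2 = O(b)$, and the piecewise linear interpolants $\sum_k\varphi_j(z_k)\phi_k$ converge uniformly to $\varphi_j$. Therefore
\[
  v_n^{\top}I_nv_n \geq 2a_n^{\top}Dv_n - a_n^{\top}(V + b^{-2}\Id)a_n \longrightarrow 2\mathcal{D}(f) - \mathcal{V}(f).
\]
Taking the supremum over $f$ gives $\liminf v_n^{\top}I_nv_n \geq I(v) > 0$. The same holds along subsequences, so compactness of the sphere yields the bound on the eigenvalues.

Since $I_n\alpha_n = 0$, we have $c^{\top}I_n^+c = \max\{2c^{\top}v - v^{\top}I_nv : v \perp \alpha_n\}$ for $c \in \R^d$. The maximizers are bounded. Passing to convergent subsequences and using \eqref{eq:Sigma}, we obtain $\limsup c^{\top}I_n^+c \leq c^{\top}\Sigma c$. Finally, $MVM \preceq M$ implies $AVA^{\top} \preceq I_n^+$.
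\end{proof}

\begin{lemma} \label{lem:newton}
In Setting (S), with high probability, $\hat A = A + \tO(\eta_n)$ and
\begin{equation} \label{eq:T}
  T(\alpha) = \alpha - \alpha_n + A\bar\xi_{S_2} + \tO\big(\eta_n(\|\alpha - \alpha_n\| + n^{-1/2})\big)
\end{equation}
for all $\alpha \in \mathcal{S}_{d-1}$ within $n^{-1/10}$ of $\alpha_n$. Moreover, $\hat\alpha_n = \alpha_n - A\bar\xi_{S_2} + \tO(\eta_nn^{-1/2})$ with high probability.
\end{lemma}

\begin{proof}
Let $\Pi = \Id - \alpha_n\alpha_n^{\top}$. The norms of $\xi$, $D$, $V$, $M$ and $A$ are $\tO(1)$, and $D\Pi = D$. Proposition \ref{prop:expansion} for $S_1$ gives $\hat D = D + \tO(\eta_n)$ and $\hat M = M + \tO(\eta_n)$. The matrix $\hat D^{\top}\hat M\hat D$ has rank at most $d-1$ and is within $\tO(\eta_n)$ of $I_n$. By Lemma \ref{lem:information}, both have rank $d-1$, with nonzero eigenvalues bounded away from zero. Their generalized inverses therefore differ by $\tO(\eta_n)$, and $\hat A = A + \tO(\eta_n)$.

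We have $AD = \Pi$, and $\Pi h = h + O(\|h\|^2)$ when $\alpha_n + h$ is a unit vector. Also, $\bar\xi_{S_2} = \tO(n^{-1/2})$ with high probability. Proposition \ref{prop:expansion} for $S_2$ now gives \eqref{eq:T}.

Put $\alpha^* = \alpha_n - A\bar\xi_{S_2}$. As $A\bar\xi_{S_2} \perp \alpha_n$, we have $\|\alpha^*\| = 1 + \tO(1/n)$. By \eqref{eq:T},
\[
  \big\|[\alpha - T(\alpha)] - \alpha^*\big\| \lesssim \eta_n(\|\alpha - \alpha^*\| + n^{-1/2}).
\]
The iterates thus remain within $n^{-1/10}$ of $\alpha_n$, and after $b$ steps their distance to $\alpha^*$ is $\tO(\eta_nn^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Work in Setting (S) with $(\alpha_n,F_n) = (\alpha_0,F_0)$. If there is a score, then \eqref{eq:score} gives $\E[\xi\,\dot\ell\,(X - m(Z))^{\top}v] = -Dv$ for $v \in \cT_0$. Whether or not there is a score, it follows that $\E[-A\xi\chi^{\top}] = AD\Sigma = \Sigma$, and hence
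\[
  \Cov(A\xi + \chi) = AVA^{\top} - \Sigma.
\]
This matrix is positive semidefinite, so it tends to zero by Lemma \ref{lem:information}. In particular, $AVA^{\top} \to \Sigma$. Lemma \ref{lem:newton} now yields $\sqrt N(\hat\alpha_n - \alpha_0) = N^{-1/2}\sum_{i \in S_2}\chi(X_i,Y_i) + o_p(1)$. The claim follows because $N/n \to 1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}}
\emph{Upper bound.} By a diagonal argument, it suffices to bound the limiting risk in Setting (S). By Lemma \ref{lem:information}, every subsequence has a further subsequence along which $AVA^{\top} \to \Sigma'$ for some $\Sigma' \preceq \Sigma$. Since $A\xi = \tO(1)$, Lemma \ref{lem:newton} and Lindeberg's theorem give $\sqrt n(\hat\alpha_n - \alpha_n) \to \mathcal{N}(0,\Sigma')$. Anderson's lemma gives $\int L\,d\mathcal{N}(0,\Sigma') \leq \int L\,d\mathcal{N}(0,\Sigma)$.

\emph{Lower bound.} If $\Sigma = 0$, the bound holds because $L$ is minimal at zero. Assume therefore that there is a score. Let $x_0(z)$ be the affine parametrization of the line through the points $x_-,x_+$ from the proof of Lemma \ref{lem:geometry}, with $\alpha_0^{\top}x_0(z) = z$.

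\begin{lemma} \label{lem:paths}
Let $v \in \cT_0$ and $k(z) = v^{\top}x_0(z) + k_1(z)$, where $k_1$ is continuously differentiable with compact support in $\cC$. There is a path in the model, with the given design and index $[\alpha_0 + sv]$, that passes through the true law at $s = 0$ and is differentiable in quadratic mean there, with score $\dot\ell(Z,Y)(v^{\top}X - k(Z))$.
\end{lemma}

\begin{proof}
By \eqref{eq:score}, the laws $F_0(z,\cdot)$, $z \in \cC$, have densities $f(z,\cdot)$ with respect to the law of $Y$ that are locally absolutely continuous in $z$, with $\partial_zf = \dot\ell f$. Thus $r(z) = f(z,\cdot)^{1/2}$ is a locally absolutely continuous curve in $L_2$, with $\dot r = \dot\ell\,r/2$ and $\|\dot r(z)\|_2^2 = \iota(z)/4$.

Let $\sigma(z)$ be the width of $\cX_z$ in the direction $v$, that is, the length of $v^{\top}\cX_z$, and let $\lambda(z)$ be the volume of $\cX_z$. The functions $\sigma$ and $\lambda^{1/(d-1)}$ are concave, the latter by the Brunn--Minkowski inequality. The variance of a linear function on a convex body is comparable to the square of its range, so $v^{\top}Wv \geq c\lambda\sigma^2$. Consequently,
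\begin{equation} \label{eq:integrable}
  \int_{\cC}\lambda\,\sigma^2\iota\,dz < \infty.
\end{equation}

For small $s$, define $z_s = z_s(x)$ by $z_s + sk(z_s) = (\alpha_0 + sv)^{\top}x$. This is an increasing function of the new index, and $z_s - z = s(v^{\top}x - k(z))(1 + O(s))$. Near the endpoints of $\cC$ we have $k_1 = 0$, so $|z_s - z| \leq C_1|s|\sigma(z)$ there. By concavity, $\sigma/\varrho$ is monotone on each half of $\cC$, so $\cC_s = \{z \in \cC : 2C_1|s|\sigma(z) \leq \varrho(z)\}$ is an interval. Let $\bar z_s$ be the projection of $z_s$ onto its closure. The conditional laws $F_0(\bar z_s(x),\cdot)$ define a path in the model. We must show that
\begin{equation} \label{eq:dqm}
  \E\big\|r(\bar z_s(X)) - r(Z) - s(v^{\top}X - k(Z))\dot r(Z)\big\|_2^2 = o(s^2).
\end{equation}

Fix a small $\tau > 0$. On $\{\varrho(Z) \geq \tau\}$ the projection is inactive for small $s$. The integrand in \eqref{eq:dqm} is then at most $C|s|\int_{|a| \leq C|s|}\|\dot r(Z + a) - \dot r(Z)\|_2^2\,da + Cs^4\iota(Z)$. By continuity of translations in $L_2$, this region contributes $o(s^2)$. If $v = 0$, the remaining region contributes nothing, so let $v \neq 0$. By \eqref{eq:integrable}, it suffices to show that $\{\varrho(Z) < \tau\}$ contributes at most $Cs^2\int_{\varrho \leq 2\tau}\lambda\sigma^2\iota$, with $C$ independent of $\tau$. This is clear for the term containing $\dot r$. For $r(\bar z_s) - r(z)$ we distinguish two cases.

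If $z \in \cC_s$, then $|\bar z_s - z| \leq C_1|s|\sigma(z) \leq \varrho(z)/2$, and
\[
  \|r(\bar z_s) - r(z)\|_2^2 \leq C|s|\sigma(z)\int_{|t - z| \leq C_1|s|\sigma(z)}\iota(t)\,dt.
\]
In this range, concavity makes $\sigma(t)$ and $\lambda(t)$ comparable to $\sigma(z)$ and $\lambda(z)$. Multiplying by $\lambda(z)$, integrating over $z$ and applying Fubini's theorem gives the required bound.

Suppose next that $z \notin \cC_s$, say to the left of it. Place the left endpoint of $\cC$ at $0$, and let $a = 2C_1|s|\sigma(a) = O(s)$ be the left endpoint of $\cC_s$. For $z \leq t \leq 2a$, concavity gives $\sigma(z) \leq 2\sigma(t)$, $\lambda(z) \leq C\lambda(t)$ and $t \leq 8C_1|s|\sigma(t)$. In particular, $\bar z_s \in [a,2a]$. By Hardy's inequality, the contribution of this case is at most
\[
  C\int_0^{2a}\Big(\int_z^{2a}\sqrt{\lambda(t)\iota(t)}\,dt\Big)^2dz \leq C\int_0^{2a}t^2\lambda(t)\iota(t)\,dt \leq Cs^2\int_0^{2a}\lambda\sigma^2\iota\,dt.
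\]
This proves \eqref{eq:dqm}.
\end{proof}

The scores in Lemma \ref{lem:paths} form a linear space. The index has derivative $v$ along the corresponding path, and $\E[\chi\,\dot\ell\,(v^{\top}X - k(Z))] = v$. By \eqref{eq:integrable}, the function $v^{\top}(m - x_0)$ is square integrable with respect to $\iota\,p_Z\,dz$, so it can be approximated in this norm by functions $k_1$. Hence each coordinate of $\chi$ lies in the closure of the space of scores, and $\chi$ is the efficient influence function.

Theorem 25.21 of \citet{vdV1998} states that, in this situation, every sequence of estimators satisfies
\[
  \sup_{\mathcal{G}}\,\liminf_{n \to \infty}\,\max_{g \in \mathcal{G}}\,\E_{n,g}\,L(\sqrt n(\check\alpha_n - \alpha_{n,g})) \geq \int L\,d\mathcal{N}(0,\Cov(\chi)).
\]
Here $\mathcal{G}$ runs over finite sets of scores, and $\E_{n,g}$ and $\alpha_{n,g}$ refer to the point $s = n^{-1/2}$ on the path with score $g$. For every $\delta > 0$, these finitely many points eventually lie in $\mathcal{U}_{\delta}$. This proves the lower bound. \qed

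\subsection{Proof of Theorem \ref{thm:confidence}}
(i) Condition on all observations outside $S_2$. The difference $K_{S_2}(\alpha_0) - K_{S_2}(\tilde\alpha)$ is a $U$-statistic whose kernel is bounded by $2$, so its variance is at most $8/N$. Its mean is nonnegative, because $\E[H(Y) \mid Z]$ is increasing in $Z$. By Chebyshev's inequality, \eqref{eq:test1} fails at $\alpha_0$ with probability at most $\varepsilon$.

Now condition also on the covariates in $S_2$, and consider the bins defined by $\alpha_0$. Let $Z_B^-$ and $Z_B^+$ be the smallest and largest index values in $B$. With independent uniform variables $U_i$, represent $Y_i$ as the $U_i$-quantile of $F_0(Z_i,\cdot)$. For $i \in B$, let $Y_i'$ be the $U_i$-quantile of $F_0(Z_B^-,\cdot)$. The expected number of $i$ with $u(Y_i) \neq u(Y_i')$ is at most
\[
  \sum_{j=1}^b\sum_B |B|\,\{F_0(Z_B^-,t_j) - F_0(Z_B^+,t_j)\} \leq b\max_B|B|,
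\]
because the intervals $[Z_B^-,Z_B^+]$ are disjoint and $F_0(\cdot,t_j)$ is monotone. Outside an event of probability at most $\varepsilon$, the number of such $i$ is therefore at most $b\max_B|B|/\varepsilon$. In that case, replacing the $Y_i$ by the $Y_i'$ changes $|T(\alpha_0)|_*$ by at most $\Delta_*(\alpha_0)$. The same is true for each permuted version of this statistic, and hence for its quantiles.

The $Y_i'$ are independent, and identically distributed within bins. So the statistic computed from them exceeds its $(1-\beta)$-permutation quantile with probability at most $\beta$. If it does not exceed it, then $|T(\alpha_0)|_* \leq q_*(\alpha_0,\beta) + 2\Delta_*(\alpha_0)$. We apply this to $|\cdot|_*$ with $\beta = \gamma - 3\varepsilon$ and to $\|\cdot\|$ with $\beta = \varepsilon$. The total error probability is at most $\varepsilon + \varepsilon + (\gamma - 3\varepsilon) + \varepsilon = \gamma$.

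(ii) Work in Setting (S) with $(\alpha_n,F_n) = (\alpha_0,F_0)$. By Lemma \ref{lem:start}, we may restrict attention to $\|\alpha - \alpha_0\| \leq n^{-1/10}$. The following bounds hold uniformly in such $\alpha$, with high probability. Since $|B| \lesssim n^{1/3}$, both $\Delta$ and $\Delta_*$ are $\tO(n^{-2/3})$.

Under random permutation, $\sqrt N\,T(\alpha)$ is a sum of independent centered contributions of the bins, each of size $\tO(n^{-1/6})$. Its covariance is $\hat AV'\hat A^{\top}$, where $V'$ is $V_{S_2}(\alpha)$ with the term of each bin multiplied by $|B|/(|B| - 1)$. By \eqref{eq:bins}, these factors are $1 + \tO(n^{-1/3})$ for all bins that contribute. Proposition \ref{prop:expansion} and Lemma \ref{lem:newton} show that the covariance is $AVA^{\top} + \tO(\eta_n)$, which tends to $\Sigma$.

Chebyshev's inequality now gives $q(\alpha,\varepsilon) \lesssim n^{-1/2}$. By Lindeberg's theorem, the permutation law converges to $\mathcal{N}(0,\Sigma)$, uniformly in $\alpha$. The variable $|U|_*$ is either zero almost surely or has a strictly increasing distribution function on $(0,\infty)$. Hence $\sqrt n\,q_*(\alpha,\gamma - 3\varepsilon) \leq r_{\gamma} + o(1)$.

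Let $\alpha \in \mathcal{A}_n$. From \eqref{eq:test2} and \eqref{eq:T} we obtain $\|\alpha - \alpha_0\| \lesssim n^{-1/2}$. Lemma \ref{lem:newton} then gives $T(\alpha) = \alpha - \hat\alpha_n + \tO(\eta_nn^{-1/2})$, and \eqref{eq:test3} yields $\sqrt n\,|\alpha - \hat\alpha_n|_* \leq r_{\gamma} + o(1)$. \qed

\subsection{Proof of Proposition \ref{prop:weights}}
(i) The vector $(sD_s^+ - \dot\ell\,\Sigma)(X - m(Z))$ has covariance $\Sigma_s - \Sigma$, which proves the inequality. Given $(Z,Y)$, the covariance of $X$ has range $\cT$. So equality forces $sD_s^+ = \dot\ell\,\Sigma$ almost surely, and $s$ is a constant multiple of $\dot\ell$. The converse is immediate. The last claim holds because $\partial_zF_0 \leq 0$, so that $s_Q$ is increasing in $y$.

(ii) Here $\dot\ell(z,y) = -(\log f)'(y - z)$, and $s_Q(z,y') - s_Q(z,y) = \int_{[y,y')}f(t - z)\,dQ(t)$ for $y < y'$. Suppose that $s_Q$ is a nonzero multiple of $\dot\ell$. Then, for almost every $z \in \cC$, the measure $Q$ has a density proportional to $\psi(t - z)$, where $\psi = -(\log f)''/f$ and the factor does not depend on $z$. The continuous function $\psi$ must therefore equal a constant $\psi_0$, and $Q$ is a multiple of Lebesgue measure. Let $F$ be the distribution function of $f$. Integrating $-(\log f)'' = \psi_0f$ twice shows that $f$ is a quadratic polynomial in $F$, which must vanish at $F = 0$ and $F = 1$. Thus $f = \psi_0F(1 - F)/2$, and $f$ is logistic. Conversely, for logistic $f$ and Lebesgue measure, $s_Q = F(y - z) - 1/2$ is proportional to $\dot\ell$. \qed

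\end{document}
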